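\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cyc}{\mathcal{Z}}
\newcommand{\cover}{\widetilde{G}}

\title{Approximating the Optimal Cut Graph of a Surface\\ with a Single Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a weighted graph of size $n$, cellularly embedded on a surface of
genus $g$. A subgraph of $G$ whose complement in the surface is a disk is
called a cut graph. Cohen-Addad and de Mesmay proved that the shortest one
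can be approximated within a factor $1+\eps$ in time $f(\eps,g)n^3$. We give
a short, elementary proof of their theorem, with the better running time
$2^{O(g^2)}\eps^{-g}n^2\log n$.

We show that a near-optimal cut graph lies in the projection of one Steiner
tree of the $\Z_2$-homology cover of $G$. This tree has at most $2g$
terminals, which can be guessed from a set of size independent of $n$. No
spanner, brick decomposition or tree-width argument is needed.
\end{abstract}

\section{Introduction}

Many algorithms for graphs on surfaces begin by opening the surface into a
disk, where planar methods become available. The same operation precedes
parameterization and texture mapping in geometry processing. In both
settings one wants to cut as little as possible; see the survey of Colin de
Verdi\`ere~\cite{survey}.

Formally, let $G$ be a weighted graph cellularly embedded on a surface
$\Sigma$ of genus $g$. A subgraph $C$ of $G$ is a \emphdef{cut graph} if
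$\Sigma\setminus C$ is an open disk. Erickson and Har-Peled~\cite{EH} proved
that finding a shortest cut graph is NP-hard. They also solved the problem
exactly in time $n^{O(g)}$, and within a factor $O(\log^2 g)$ in time
$O(g^2n\log n)$. Cohen-Addad and de Mesmay~\cite{CM} then obtained a
$(1+\eps)$-approximation in time $f(\eps,g)n^3$. An exact fixed-parameter
algorithm is unlikely to exist, as Cohen-Addad, Colin de Verdi\`ere, Marx
and de Mesmay~\cite{CCMM} later showed that the problem is W[1]-hard with
respect to $g$.

\paragraph{Our results.}
We give a new proof of the main theorem of~\cite{CM}, in the following
stronger form.

\begin{theorem}\label{T:main}
Let $G$ be a graph with $n$ vertices and edges and with non-negative edge
lengths, cellularly embedded on a surface of Euler genus $g$, orientable or
not. For every $\eps\in(0,1]$, a cut graph at most $1+\eps$ times as long as
a shortest one can be computed deterministically in time
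$2^{O(g^2)}\eps^{-g}\,n^2\log n$.
\end{theorem}

Besides textbook facts on graphs and surfaces, the proof uses only
Dijkstra's algorithm and the Dreyfus--Wagner algorithm for Steiner trees. If
we also call the approximation algorithm of~\cite{EH}, as is done
in~\cite{CM}, the factor $n^2\log n$ drops to $n\log n$.

\paragraph{Our techniques.}
The proof in~\cite{CM} builds a spanner from brick decompositions and their
structure theorem~\cite{BKM}, reduces its tree-width by contraction
decomposition~\cite{DHM}, and runs a dynamic program over combinatorial maps
on a variant of surface-cut decompositions~\cite{RST}. We replace all of
this with the following observations.

\begin{enumerate}
\item A connected subgraph contains a cut graph as soon as its cycles
  generate the $\Z_2$-homology of $\Sigma$.
\item Any cut graph $K$ meets every cycle of an optimal cut graph $C$. Hence
  $C$ can be opened into a tree by detaching $g$ edge-ends, all located on
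  $K$.
\item If $K$ has length $O(g)$ times the optimum, it is cheap to extend the
  two sides of each opening to one of $O(g^2/\eps)$ \emph{portals} spread
  along $K$.
\item The resulting tree lifts to the homology cover, where it connects at
  most $2g$ copies of portals. By the first observation, \emph{any} tree
  connecting these copies yields a cut graph, so we may take a shortest one.
\end{enumerate}

The closest earlier work is the approximation scheme for multicut of
Cohen-Addad, Colin de Verdi\`ere and de Mesmay~\cite{CCM}, and we owe it the
overall plan. They place portals, in the manner of Arora~\cite{Arora}, on a
short \emph{skeleton}, cut a near-optimal solution into trees at the
portals, recompute these trees as Steiner trees in the universal cover, and
certify feasibility through homology. We know of no earlier use of this plan
for cut graphs, although the analogy with Steiner trees was already pointed
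out in~\cite{EH}. Our contribution is to show that the plan applies, and
that its difficult parts can then be dispensed with. The construction of the
skeleton, which is the most technical part of~\cite{CCM}, comes down to $g$
shortest paths. Moreover, we work in the finite $\Z_2$-homology cover of
Erickson and Nayyeri~\cite{EN} (see also~\cite{CEFN}) instead of the
universal cover, so we never have to bound a number of crossings or to
enumerate homotopy types.

\paragraph{Organization of the paper.}
Section~\ref{S:prelim} describes cut graphs in terms of homology and builds
the skeleton. This material is standard, and we include proofs to keep the
article self-contained. The main argument is the structure theorem of
Section~\ref{S:struc}, from which Section~\ref{S:algorithm} derives the
algorithm.

\section{Preliminaries}\label{S:prelim}

The input graph $G=(V,E)$ may have loops and parallel edges, and
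$n=|V|+|E|$. Each edge $e$ has a length $\ell(e)\geq0$. The length of a
subgraph counts each of its edges once, while the length of a walk counts
edges with multiplicity.

We view sets of edges as vectors of $\Z_2^E$. The \emphdef{cycle space}
$\cyc(H)$ of a subgraph $H$ consists of the subsets of $E(H)$ in which every
vertex has even degree. If $H$ is connected, the fundamental cycles of any
spanning tree form a basis of $\cyc(H)$, so
$\dim\cyc(H)=|E(H)|-|V(H)|+1$.

\paragraph{Graphs on surfaces.}
Our terminology follows Mohar and Thomassen~\cite{MT}. The surface $\Sigma$
is compact, connected and without boundary, and has Euler characteristic
$2-g$. The \emphdef{faces} of a subgraph $H$ are the components of
$\Sigma\setminus H$. The embedding of $G$ is \emphdef{cellular}, that is,
its faces are open disks. Cellularly embedded graphs, and in particular cut
graphs, are connected. Writing $F$ for the set of faces of $G$, we have
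Euler's formula $|V|-|E|+|F|=2-g$. We write $\OPT$ for the minimum length of
a cut graph. If $g=0$, a single vertex is an optimal cut graph, so we assume
$g\geq1$.

The \emphdef{dual graph} $G^*$ has vertex set $F$ and edge set $E$, each
edge joining the faces on its two sides. It is connected. A
\emphdef{boundary} is a cut of $G^*$: for some $X\subseteq F$, it is the set
of edges having a face of $X$ on exactly one side. The boundaries form a
vector space of dimension $|F|-1$. It is a subspace of $\cyc(G)$, because in
turning around a vertex we enter $X$ as often as we leave it.

\paragraph{Homology signatures.}
Let $b_1,\dots,b_g$ be the standard basis of $\Z_2^g$. The next lemma is the
usual tree--cotree computation of homology~\cite{Eppstein,EN}.

\begin{lemma}\label{L:signature}
In time $O(gn)$ we can compute a linear map $\sigma\colon\Z_2^E\to\Z_2^g$
whose restriction to $\cyc(G)$ is onto and has the space of boundaries as
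its kernel.
\end{lemma}

\begin{proof}
Let $T$ be a spanning tree of $G$. Being acyclic, it contains no non-empty
boundary, so $G^*$ has a spanning tree $T^*$ that uses no edge of $T$. By
Euler's formula, exactly $g$ edges $a_1,\dots,a_g$ lie in neither tree. For
an edge $e$, let the $i$th coordinate of $\sigma(e)$ be $1$ if $e$ lies on
the unique cycle of $T^*+a_i$ in $G^*$, and $0$ otherwise.

A cycle and a cut of $G^*$ share an even number of edges, so $\sigma$
vanishes on boundaries. Since $\sigma$ is zero on the edges of $T$ and
$\sigma(a_i)=b_i$, the cycle of $T+a_i$ is mapped to $b_i$. Thus the
restriction of $\sigma$ to $\cyc(G)$ is onto. Its kernel has dimension
$|E|-|V|+1-g=|F|-1$, and therefore contains only the boundaries.
\end{proof}

We call $\sigma(A)$ the \emphdef{signature} of the edge set $A$. The
signature of a walk is that of the set of edges it traverses an odd number
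of times. For a closed walk in $H$, this set belongs to $\cyc(H)$.

\begin{lemma}\label{L:cutgraph}
A connected subgraph $C$ of $G$ is a cut graph if and only if $\sigma$ maps
$\cyc(C)$ bijectively onto $\Z_2^g$.
\end{lemma}

\begin{proof}
The faces of $C$ correspond to the components of $G^*-E(C)$. So $C$ has a
single face if and only if it contains no non-empty boundary, which by
Lemma~\ref{L:signature} means that $\sigma$ is injective on $\cyc(C)$. In
that case, cutting along $C$ gives a connected surface with non-empty
boundary, of Euler characteristic
\[
(2-g)-\bigl(|V(C)|-|E(C)|\bigr)=1-g+\dim\cyc(C).
\]
Such a surface is a disk exactly when its Euler characteristic is $1$, that
is, when $\dim\cyc(C)=g$.
\end{proof}

\begin{corollary}\label{C:extract}
Let $H$ be a connected subgraph of $G$ containing closed walks whose
signatures span $\Z_2^g$. Then $H$ contains a cut graph, which can be found
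in time $O(g^2n)$.
\end{corollary}

\begin{proof}
Take a spanning tree of $H$. The signatures of its fundamental cycles span
$\sigma(\cyc(H))=\Z_2^g$, and they can all be computed in time $O(gn)$ from
the signatures of the tree paths leaving a root. Select a basis among them
by Gaussian elimination. By Lemma~\ref{L:cutgraph}, the tree together with
the $g$ corresponding edges is a cut graph.
\end{proof}

\paragraph{The homology cover.}
The \emphdef{homology cover}~\cite{EN} is the graph $\cover$ with vertex set
$V\times\Z_2^g$ which has, for each edge $e=uv$ of $G$ and each
$x\in\Z_2^g$, a copy of $e$ of length $\ell(e)$ joining $(u,x)$ to
$(v,x+\sigma(e))$. It has $2^gn$ vertices and edges. Forgetting the second
coordinate \emphdef{projects} a connected subgraph of $\cover$ to a
connected subgraph of $G$ that is no longer.

Traversing a copy of $e$, in either direction, adds $\sigma(e)$ to the
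second coordinate. Hence a walk from $(u,x)$ to $(v,x+h)$ projects to a walk
from $u$ to $v$ of signature $h$. Conversely, for every $x$, a walk from $u$
to $v$ of signature $h$ \emphdef{lifts} to a walk of the same length from
$(u,x)$ to $(v,x+h)$. In particular $\cover$ is connected, since $G$ is
connected and has cycles of signatures $b_1,\dots,b_g$.

\paragraph{The skeleton.}
A \emphdef{skeleton} is a walk in $G$ that traverses all the edges of some
cut graph. We obtain a short one from $g$ loops with a common basepoint, in
the spirit of Erickson and Whittlesey~\cite{EW}.

\begin{lemma}\label{L:skeleton}
A skeleton of length at most $2g\,\OPT$ can be computed in time
$2^{O(g)}n^2\log n$.
\end{lemma}

\begin{proof}
For each $r\in V$, use Dijkstra's algorithm to find shortest paths in
$\cover$ from $(r,0)$ to $(r,b_1),\dots,(r,b_g)$. The $i$th path projects
to a shortest closed walk through $r$ of signature $b_i$. By
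Corollary~\ref{C:extract}, the concatenation $W_r$ of these $g$ closed walks
is a skeleton. We return the shortest $W_r$.

To bound its length, let $r$ be a vertex of an optimal cut graph $C$. By
Lemma~\ref{L:cutgraph}, $b_i=\sigma(A_i)$ for some $A_i\in\cyc(C)$. Doubling
the edges of $C$ outside $A_i$ gives a connected graph with even degrees. An
Euler tour of it is a closed walk through $r$ of signature $b_i$ and length
at most $2\,\OPT$. Thus $\ell(W_r)\leq2g\,\OPT$.
\end{proof}

\section{Structure Theorem}\label{S:struc}

We now show that, up to a small additive error, finding a shortest cut graph
amounts to solving a bounded number of Steiner tree problems in $\cover$.

Fix a skeleton $W$ and an integer $\theta\geq1$. Each visit of $W$ to a
vertex has a position in $[0,\ell(W)]$, namely the length travelled so far.
Divide $[0,\ell(W)]$ into $\theta$ intervals of equal length. In each
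interval that contains a visit, choose one visited vertex and call it a
\emphdef{portal}. There are at most $\theta$ portals, and every vertex of
$W$ is joined to one of them by a walk of length at most $\ell(W)/\theta$.

A \emphdef{terminal set} is a set of vertices of $\cover$ of the form
\[
\bigl\{(p_i,x_i),\ (p_i,x_i+h_i)\ :\ 1\leq i\leq g\bigr\},
\]
where $p_1,\dots,p_g$ are portals, not necessarily distinct,
$x_1,\dots,x_g\in\Z_2^g$, and $h_1,\dots,h_g$ is a basis of $\Z_2^g$. There
are at most $\theta^g4^{g^2}$ terminal sets.

\begin{theorem}\label{T:structure}
With this notation, the following hold.
\begin{enumerate}
\item If a connected subgraph of $\cover$ contains a terminal set, then its
  projection contains a cut graph.
\item Some connected subgraph of $\cover$ of length at most
  $\OPT+2g\,\ell(W)/\theta$ contains a terminal set.
\end{enumerate}
\end{theorem}

The proof rests on one topological fact.

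\begin{lemma}\label{L:open}
Let $C$ and $K$ be cut graphs. Then $C$ consists of a spanning tree and $g$
further edges, each of which has an endpoint on $K$.
\end{lemma}

\begin{proof}
A cycle of $C$ with no vertex on $K$ would lie in the open disk
$\Sigma\setminus K$. It would then bound a disk and separate $\Sigma$, which
is impossible since $C$ has a single face. So the edges of $C$ with no
endpoint on $K$ form a forest. Extend this forest to a spanning tree of $C$.
The number of remaining edges is $\dim\cyc(C)$, which is $g$ by
Lemma~\ref{L:cutgraph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:structure}]
For the first assertion, a path from $(p_i,x_i)$ to $(p_i,x_i+h_i)$ projects
to a closed walk of signature $h_i$. The projection of the subgraph is
connected and the $h_i$ span $\Z_2^g$, so Corollary~\ref{C:extract} applies.

For the second, apply Lemma~\ref{L:open} to an optimal cut graph $C$ and to
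a cut graph traversed by $W$. We obtain a spanning tree $T$ of $C$ and
further edges $e_i=u_iv_i$, for $1\leq i\leq g$, with $v_i$ on $W$. Root $T$
anywhere, and let $\varphi(v)$ be the signature of the path in $T$ from the
root to $v$. The fundamental cycle of $e_i$ has signature
\[
h_i=\varphi(u_i)+\sigma(e_i)+\varphi(v_i),
\]
and $h_1,\dots,h_g$ is a basis of $\Z_2^g$ by Lemma~\ref{L:cutgraph}.

Each edge $uv$ of $T$ has a copy in $\cover$ joining $(u,\varphi(u))$ to
$(v,\varphi(v))$. This gives a copy of $T$ on the vertices $(v,\varphi(v))$.
For each $i$, add a copy of $e_i$ joining $(u_i,\varphi(u_i))$ to
$(v_i,\varphi(u_i)+\sigma(e_i))=(v_i,\varphi(v_i)+h_i)$. We have used one
copy of each edge of $C$. The result is thus a connected subgraph of length
$\OPT$, and for every $i$ it contains both
\[
(v_i,\varphi(v_i))\qquad\text{and}\qquad(v_i,\varphi(v_i)+h_i).
\]

Finally, let $Q_i$ be a walk of length at most $\ell(W)/\theta$ from $v_i$
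to a portal $p_i$, and add lifts of $Q_i$ starting at these two vertices.
They end at $(p_i,x_i)$ and $(p_i,x_i+h_i)$, where
$x_i=\varphi(v_i)+\sigma(Q_i)$. The subgraph is still connected, it now
contains a terminal set, and the $2g$ lifts have increased its length by at
most $2g\,\ell(W)/\theta$.
\end{proof}

\section{Algorithm}\label{S:algorithm}

It remains to try every terminal set. For this we use the classical
algorithm of Dreyfus and Wagner~\cite{DW}, in the implementation that
follows from Erickson, Monma and Veinott~\cite{EMV}; see
also~\cite[Introduction]{Vygen}.

\begin{theorem}[\cite{DW,EMV}]\label{T:steiner}
Given a connected graph with $N$ vertices and edges, non-negative edge
lengths and a set $S$ of $k$ vertices, a shortest connected subgraph
containing $S$ (a \emph{Steiner tree} of $S$) can be computed in time
$O(3^kN+2^kN\log N)$.
\end{theorem}

Our algorithm is as follows.

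\begin{enumerate}
\item Compute the signatures, the cover $\cover$, and the skeleton $W$ of
  Lemma~\ref{L:skeleton}.
\item Place portals on $W$, with $\theta=\lceil4g^2/\eps\rceil$.
\item Compute a Steiner tree in $\cover$ of every terminal set, and keep the
  shortest of these trees.
\item Project it to $G$, and output a cut graph contained in the projection,
  using Corollary~\ref{C:extract}.
\end{enumerate}

By the first part of Theorem~\ref{T:structure}, the last step succeeds. By
the second part, the output has length at most
\[
\OPT+\frac{2g\,\ell(W)}{\theta}\leq\OPT+\frac{4g^2}{\theta}\,\OPT
\leq(1+\eps)\,\OPT.
\]
The first two steps take time $2^{O(g)}n^2\log n+O(\theta)$. The third
applies Theorem~\ref{T:steiner}, with $N=2^gn$ and $k\leq2g$, at most
$\theta^g4^{g^2}=2^{O(g^2)}\eps^{-g}$ times, for a total time of
$2^{O(g^2)}\eps^{-g}n\log n$. The fourth takes time $2^{O(g)}n$. This proves
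Theorem~\ref{T:main}.\qed

\paragraph{Remarks on the running time.}
In~\cite{CM}, $n$ counts only the vertices. Our bound also holds with that
convention, apart from a preprocessing step that is linear in the size of
the input. Indeed, once the signatures are known, we may keep only a
shortest edge among those with the same endpoints and the same signature.
This changes no distance and no Steiner tree length in $\cover$. It leaves
$O(2^g(|V|+g))$ edges, since a simple graph on $\Sigma$ has $O(|V|+g)$
edges.

Only Lemma~\ref{L:skeleton} takes quadratic time. We can instead compute a
cut graph of length at most $\alpha\,\OPT$, with $\alpha=O(\log^2(g+1))$, in
time $O(g^2n\log n)$~\cite{EH}.\footnote{The result of~\cite{EH} is stated
for polyhedral surfaces, orientable or not. A cellular embedding becomes one
after two barycentric subdivisions. Share the length of each old edge among
its pieces, give the other edges a length larger than $\alpha\,\ell(G)$, and
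repeatedly delete the vertices of degree one from the output.} The boundary
walk of its face is a skeleton of length at most $2\alpha\,\OPT$. With
$\theta=\lceil4g\alpha/\eps\rceil$, the whole algorithm then runs in time
$2^{O(g^2)}\eps^{-g}n\log n$.

\paragraph{Open problems.}
On unweighted graphs, taking $\eps=1/(n+1)$ gives an exact solution. So the
lower bound of~\cite[Theorem~1.1]{CCMM} rules out a running time of
$f(g)(1/\eps)^{o(g/\log g)}n^{O(1)}$ under the Exponential Time Hypothesis,
and our exponent of $1/\eps$ is close to optimal. There may be more room in
the factor $2^{O(g^2)}$, which comes from guessing the vectors $x_i$ and
$h_i$: can an equally simple argument reduce it to $g^{O(g)}$? Our method
does not address the question, raised in~\cite{EH,CM}, of a constant-factor
approximation in time polynomial in both $n$ and $g$.

\end{document}
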